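\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ofr}{\mathfrak o}
\newcommand{\tfr}{\mathfrak t}
\newcommand{\hG}{\widehat G}
\newcommand{\hI}{\widehat I}
\newcommand{\hT}{\widehat T}
\newcommand{\bT}{\mathbf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ori}{\mathrm{or}}
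\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pf}{\noi{\it Proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{On the distinction of Iwahori-spherical representations of metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be an unramified quadratic extension of non-archimedean local fields, and let $\HH$ be a simply connected almost simple group, quasi-split over $F$ and split over $E$. When the Galois group inverts the $n$-th roots of unity, the tame $n$-fold metaplectic cover of $\HH(E)$ splits over $\HH(F)$. We prove that the local Shimura correspondence preserves the Galois periods of all Iwahori-spherical representations, provided one sums over pure inner forms on the linear side. For the discrete series we prove a multiplicity formula of Prasad's type, in terms of square roots of the parameter in an extension of the metaplectic dual group. As an application we find the distinguished theta and Steinberg representations.
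\end{abstract}

\tableofcontents

\section{Introduction}

We study\footnote{AMS Classification: 22E50, 11F70, 20C08.\\ Keywords: covering groups, Galois periods, Shimura correspondence, Iwahori-Hecke algebras.} distinguished representations for Galois symmetric pairs in which the large group is a nonlinear cover. Our point of departure is Broussous's article \cite{Br}, which deals with an unramified quadratic extension $E/F$ and a split simply connected group $\HH$. For an Iwahori-spherical representation $\pi$ of $\HH(E)$ it bounds the dimension of $\Hom_{\HH(F)}(\pi,\CC)$. For discrete series it reduces distinction to the non-vanishing of a Poincar\'e series, which it evaluates when the Iwahori fixed space is a line. It asks for a comparison with Prasad's conjecture \cite{Pr}, which expresses this dimension through the Langlands parameter.

That conjecture, like the results \cite{BC}, \cite{Be} obtained towards it, concerns linear groups. For covering groups, the earlier literature known to us is about double covers. Patel \cite{Pa} shows that the double cover of $\mathrm{GL}_2(E)$ splits over $\mathrm{GL}_2(F)$, and Lu \cite{Lu} treats the pair $(\mathrm{Mp}_2(E),\SL_2(F))$ by theta correspondence. We consider tame covers of arbitrary degree and type.

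Let $\HH$ be absolutely almost simple and simply connected, quasi-split over $F$ and split over $E$. Put $G=\HH(E)$ and $H=\HH(F)$, and let $q_o$ be the residue cardinality of $F$. We assume that
$$
n \text{ divides } q_o+1 ,
$$
so that the Galois group inverts the $n$-th roots of unity of $E$. Then the $n$-fold metaplectic cover of $G$ splits over $H$. For a CM field containing the $n$-th roots of unity, this assumption holds at every inert place prime to $n$. If $n\geqslant3$ these roots of unity are not in $F$, so the cover does not come from an $n$-fold cover of $H$.

Savin's local Shimura correspondence \cite{Sa} attaches to a genuine Iwahori-spherical representation $\pi$ of the cover an Iwahori-spherical representation $\Sh(\pi)$ of a linear group $G'=\HH'(E)$. The dual group $G^\vee$ of $\HH'$ is the metaplectic dual group. The correspondence involves a normalization, which we fix in \S3 by means of the $F$-structure. For $\beta\in H^1(\mathrm{Gal}(E/F),G')$, let $H'_\beta\subset G'$ be the group of $F$-points of the corresponding pure inner form of $\HH'$.

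\begin{theorem}[Theorem \ref{Transfer}]\label{I1}
For every irreducible genuine Iwahori-spherical representation $\pi$ and every $i\geqslant0$,
$$
\Ext^i_H(\pi,\CC)\simeq\bigoplus_\beta\Ext^i_{H'_\beta}(\Sh(\pi),\CC).
$$
\end{theorem}

So a single symmetric space of the cover accounts for all the pure inner forms on the linear side.

The genuine Iwahori-spherical discrete series are labelled, through $\Sh$, by Kazhdan-Lusztig parameters $(\phi,\rho)$. Here $\phi=(\tau,\gamma)$ consists of a morphism $\gamma:\SL_2(\CC)\to G^\vee$ and an element $\tau\in G^\vee$ commuting with it. The centralizer $A$ of $\phi$ is finite, and $\rho$ is an irreducible representation of $A$. Let $\theta$ be the Chevalley involution of $G^\vee$, composed with the Galois action if $\HH$ is not split (see \S7). In $G^\vee\rtimes\langle\theta\rangle$ consider the finite $A$-set
$$
R(\phi)=\{t\in G^\vee\theta\ ;\ t^2=\tau,\ t\text{ commutes with }\gamma\}.
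$$

\begin{theorem}[Theorem \ref{Main}]\label{I2}
Let $\pi$ be the genuine Iwahori-spherical discrete series representation with parameter $(\phi,\rho)$. Then $\Ext^i_H(\pi,\CC)=0$ for $i>0$, and
$$
\dim\Hom_H(\pi,\CC)=\sum_{t\in R(\phi)/A}\dim\rho^{A_t},
$$
where $A_t$ is the centralizer of $t$ in $A$.
\end{theorem}

Our last result is about degree $1$ characters of the Iwahori-Hecke algebra. When $\HH$ is split, the Iwahori-spherical theta representations $\Theta_\chi$ and Steinberg representations $\mathrm{St}_\chi$ are indexed by the elements $\chi$ of the centre $Z$ of $G^\vee$.

\begin{theorem}[Theorem \ref{Theta}]
Let $\HH$ be split. The representations $\Theta_\chi$ and $\mathrm{St}_\chi$ are $H$-distinguished if and only if $\chi=1$, and then their multiplicity is $|Z/Z^2|$.
\end{theorem}

For instance the multiplicity is $4$ for the double cover of $\mathrm{Spin}_{4r}(E)$, although the Iwahori fixed space is a line. So the bound of \cite{Br} fails for covers. Corollary \ref{Bound} replaces it.
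\medskip

\noi{\bf Remark 1.} The group $G^\vee\rtimes\langle\theta\rangle$ is the $L$-group of Prasad's opposition group of $\HH'$, up to a central twist which accounts for his quadratic character (see \S9). Thus $R(\phi)/A$ is the set of extensions of $\phi$ to the Weil group of $F$, and Theorem \ref{I2} is the analogue of Prasad's conjecture for covers. We allow $n=1$, which is the setting of \cite{Br}.
\medskip

\noi{\bf Remark 2.} We do not treat ramified extensions, wild covers, or representations without Iwahori fixed vectors. The closed formula is proved for discrete series only.
\medskip

We now indicate the method and its sources. We show that the genuine Iwahori-invariant functions on the symmetric space form the module of involutions of Lusztig and Vogan \cite{LV} for the extended affine Weyl group of $\HH'$. The main computation is an affine counterpart of Lusztig's work \cite{L6} on finite groups of Lie type. Our base points differ from his and make all the roots of unity cancel, which is what determines the twist in Theorem \ref{I1}. The passage to the integral root system is a familiar device (see \cite{LY}). For Theorem \ref{I2} we use the asymptotic Hecke algebra, following \cite{L5}, to kill the higher Ext groups. We then deform the Euler characteristic to $q_o=1$, as Reeder \cite{Re1} does for elliptic pairings. There the module becomes an affine form of Kottwitz's representation \cite{Ko}, and we finish with Lusztig's formula \cite{L3} for sums of Green functions over a symmetric subgroup.

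After fixing notation in \S2, we normalize the Shimura correspondence in \S3. The Iwahori orbits are studied in \S4, and Theorem \ref{I1} is proved in \S5. The three steps towards Theorem \ref{I2} occupy \S\S6--8. In \S9 we conclude and give the applications.

\section{Notation}

Throughout, $F$ is a non-archimedean local field of residue characteristic $p$, and $\sigma$ is the non-trivial automorphism of the unramified quadratic extension $E$. We write $\ofr$ for the ring of integers of $E$, $\varpi$ for a uniformizer of $F$, and $k_o\subset k$ for the residue fields, of cardinalities $q_o$ and $q=q_o^2$. The norm is denoted by $\mathrm N$. We fix $\delta\in\ofr^\times$ with $\sigma(\delta)=-\delta$.

The groups $\HH$, $G$, $H$ are as in the introduction. A Borel pair over $F$ gives a root system $\Phi$, a coroot lattice $Y$, a Weyl group $W_o$ and an affine Weyl group $W=Y\rtimes W_o$. The affine roots are the $\alpha+m$, with $\alpha\in\Phi$ and $m\in\ZZ$. Let $C$ be the standard alcove, $S$ the set of simple reflections of $W$, $a_s$ the simple affine root of $s\in S$, and $l$ the length. The Galois group acts on these data by an automorphism $*$, which is trivial if $\HH$ is split. Let $Q$ be the $W_o$-invariant quadratic form on $Y$ with value $1$ on short coroots, and $B$ its bilinear form.
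\smallskip

Let $\hG$ be the central extension of $G$ by $k^\times$ attached to the tame symbol (\cite{Ma}, \cite{St}). The involution $\sigma$ lifts uniquely to $\hG$, and acts on $k^\times$ as the Galois automorphism. By Hilbert 90, $\hG^\sigma$ is an extension of $H$ by $k_o^\times$. We fix a character $\epsilon$ of $k^\times$ of order $n$. As $n$ divides $q_o+1$, it is trivial on $k_o^\times$. A smooth representation of $\hG$ is {\it genuine} if $k^\times$ acts through $\epsilon$. These are the genuine representations of the $n$-fold cover $\hG/\ker\epsilon$, and $H=\hG^\sigma/k_o^\times$ acts on them.

Unipotent subgroups and pro-$p$ subgroups of $G$ lift uniquely to $\hG$. For each affine root $a$ there is a homomorphism $\iota_a:\SL_2(\ofr)\to\hG$ taking the upper and lower unipotent subgroups onto the affine root subgroups of $a$ and $-a$. It is unique up to conjugation by a diagonal matrix of $\mathrm{GL}_2(\ofr)$. By Hilbert 90 we may choose these maps for simple $a$ so that $\sigma(\iota_a(g))=\iota_{a^*}(\sigma g)$. We set
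$$
x_a(c)=\iota_a\mat1c01,\quad h_a(c)=\iota_a\mat c00{c^{-1}},\quad n_s=\iota_{a_s}\mat01{-1}0,\quad m_s=\iota_{a_s}\mat0\delta{-\delta^{-1}}0 .
$$
We use the following standard facts.
\smallskip

(M1) The $n_s$ satisfy the braid relations, and so do the $m_s$. In $G$ this is Tits's theorem. A braid relation says that a certain element conjugates one $\iota_a$ to another, so it lifts to $\hG$. Hence $n_w$ and $m_w$ are defined for $w\in W$. If $wa_s=a_{s'}$, then $m_w\iota_{a_s}(g)m_w^{-1}=\iota_{a_{s'}}(g)$. Indeed the two sides differ by a diagonal conjugation, which is trivial since $m_wm_s=m_{s'}m_w$.
\smallskip

(M2) Let $\hI$ be the preimage of the Iwahori subgroup of $C$, and $I_1$ the lift of its pro-$p$ radical. Then $\hG=\bigsqcup_w\hI n_w\hI$. The group $\hT=\hI/I_1$ is the direct product of the $h_{a_s}(k^\times)$, $s\in S$. The group $W\rtimes\langle*\rangle$ acts on it, with $w\circ h_a=h_{wa}$, $h_{-a}=h_a^{-1}$ and $s(t)\in t\,h_{a_s}(k^\times)$. The involution $\sigma$ acts by $t\mapsto(t^*)^{q_o}$.
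\smallskip

(M3) Let $\lambda_o$ be the character of $\hT$ that extends $\epsilon$ and is trivial on $h_\alpha(k^\times)$ for $\alpha\in\Phi$. Then $\lambda_o\circ h_{\alpha+m}=\epsilon^{\pm mQ(\alpha^\vee)}$. The character $\lambda_o$ is fixed by $*$, and its stabilizer in $W$ is
$$
W'=Y'\rtimes W_o,\qquad Y'=\{y\in Y\ ;\ B(y,Y)\subset n\ZZ\}.
$$

Let $\Lambda$ be the $W$-orbit of $\lambda_o$. For $\lambda\in\Lambda$ each $\lambda\circ h_a$ is a power of $\epsilon$. So it is trivial on $k_o^\times$, its value at $\delta$ is $\pm1$, and $\lambda^{q_o}=\lambda^{-1}$. We put
$$
\Phi_\lambda=\{a\ ;\ \lambda\circ h_a=1\},\qquad l_\lambda(w)=|\{a\in\Phi_\lambda\ ;\ a>0,\ wa<0\}| .
$$
If $\lambda=\lambda_o$, then $\Phi_\lambda$ consists of the $\alpha+m$ with $m$ divisible by $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$.

Let $\HH'$ be the quasi-split $F$-group with cocharacter lattice $Y'$, coroots $n_\alpha\alpha^\vee$, roots $\alpha/n_\alpha$ and Galois action $*$. Let $I'$ be the standard Iwahori subgroup of $G'=\HH'(E)$. The affine roots of $G'$ are positive multiples of the elements of $\Phi_{\lambda_o}$, and its extended affine Weyl group is $W'$. We write $W'=W^\circ\rtimes\Omega$. Here $W^\circ$ is a Coxeter group, with simple reflections $r\in S'$ and simple roots $a_r\in\Phi_{\lambda_o}$, and $\Omega$ is the stabilizer of its alcove $C'\supset C$. Let $\cH'_u$ be the Hecke algebra of $W'$, with basis $(T_w)$ and relations $(T_r+1)(T_r-u^2)=0$. Then $\cH'=\cH'_{q_o}$ is the Iwahori-Hecke algebra of $G'$.

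A tilde denotes a contragredient. For groups, Ext is taken among smooth representations.

\section{Genuine Iwahori-spherical representations}

For a genuine representation $V$, let $V_\lambda$ be the subspace on which $\hI$ acts by $\lambda$, and let $1_\lambda$ be the corresponding idempotent. An irreducible $V$ is {\it Iwahori-spherical} if $V_{\lambda_o}\neq0$. The representations generated by $V_{\lambda_o}$ form a direct factor of the category of genuine representations. The functor $V\mapsto V_{\lambda_o}$ is an equivalence from this factor to the modules over the Hecke algebra $\cH$ of $(\hI,\lambda_o)$ (\cite{Sa}, \cite{Wa}).

Let $\bT_w$ be the Hecke operator of $I_1n_wI_1$. It is the product, along a reduced expression, of the operators $\bT_s=\sum_{c\in\ofr/\varpi}x_{a_s}(c)n_s$. The $\bT_w1_{\lambda_o}$, $w\in W'$, form a basis of $\cH$, and
$$
\bT_s^2=q\,h_{a_s}(-1)+\bT_s\sum_{c\in k^\times}h_{a_s}(c)
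$$
(see \cite{GGK}). We renormalize by setting $U_w1_\lambda=q_o^{\,l_\lambda(w)-l(w)}\bT_w1_\lambda$. Then $U_w$ is again the product of the $U_s$ along a reduced expression, and
\begin{equation}\label{Quad}
U_s^21_\lambda=\begin{cases}((q-1)U_s+q)1_\lambda&\text{if }a_s\in\Phi_\lambda,\\ 1_\lambda&\text{otherwise.}\end{cases}
\end{equation}
Call $x\in W$ {\it $\lambda$-minimal} if $l_\lambda(x)=0$. Along a reduced expression of such an element only the second case of (\ref{Quad}) occurs. Hence, whatever the lengths,
\begin{equation}\label{Min}
\begin{split}
U_wU_x1_\lambda&=U_{wx}1_\lambda\quad\text{if $x$ is $\lambda$-minimal},\\
U_xU_w1_\lambda&=U_{xw}1_\lambda\quad\text{if $x$ is $w\lambda$-minimal}.
\end{split}
\end{equation}
The elements of $\Omega$ are $\lambda_o$-minimal. Given $r\in S'$, choose an alcove $x^{-1}C\subset C'$ having a wall on the hyperplane of $r$. Then $x$ is $\lambda_o$-minimal, $xa_r$ is a simple root $a_s$, and
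\begin{equation}\label{Conj}
U_r1_{\lambda_o}=U_{x^{-1}}U_sU_x1_{\lambda_o}.
\end{equation}

The existence of an isomorphism $\cH'\simeq\cH$ is known (\cite{Sa}, \cite{Mc}, \cite{GG}), but we need this particular one.

\begin{proposition}\label{Shimura}
The map $T_w\mapsto U_w1_{\lambda_o}$ is an isomorphism $\cH'\to\cH$. The resulting correspondence $\pi\mapsto\Sh(\pi)$ commutes with contragredients and preserves square integrability in both directions.
\end{proposition}

\pf Let $w\in W'$ and $\omega\in\Omega$. By (\ref{Min}), $U_\omega U_w1_{\lambda_o}=U_{\omega w}1_{\lambda_o}$. With $r,x,s$ as above, $U_rU_w1_{\lambda_o}=U_{x^{-1}}U_sU_{xw}1_{\lambda_o}$, and $sxw>xw$ if and only if $w^{-1}a_r>0$. So (\ref{Quad}) and (\ref{Min}) give the multiplication rules of $\cH'$.

The contragredient is genuine for $\epsilon^{-1}$. As $n_s^{-1}=n_sh_{a_s}(-1)$, the transpose of $U_w$ is $U_{w^{-1}}$, which proves the second assertion. Finally, the coefficient attached to $v\in\pi_{\lambda_o}$ and $\tilde v\in\tilde\pi_{\lambda_o^{-1}}$ has squared norm
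$$
\sum_{w\in W'}q^{-l(w)}|\langle\bT_wv,\tilde v\rangle|^2=\sum_{w\in W'}q^{-l_{\lambda_o}(w)}|\langle U_wv,\tilde v\rangle|^2 .
$$
This is the squared norm of the corresponding coefficient of $\Sh(\pi)$.\eop

\section{Iwahori orbits}

The group $\hG$ acts on $\cX=\{x\in\hG\ ;\ x\sigma(x)=1\}$ by $g\cdot x=gx\sigma(g)^{-1}$. The stabilizer of $1$ is $\hG^\sigma$. By an {\it involution} we mean an element $j=w*$ of the coset $W*$ with $j^2=1$. We put $m_j=m_w$. Since $\sigma(m_s)=m_{s^*}^{-1}$, we have $m_j\in\cX$, and $\sigma_j=\mathrm{Ad}(m_j)\circ\sigma$ has square $1$.

Let $a=a_s$ be simple. Every involution other than $*$ is obtained from a shorter one by one of the following moves.
\smallskip

(A) If $ja>0$ and $ja\neq a$, then $l(sws^*)=l(w)+2$ and $m_{sjs}=m_s\cdot m_j$.
\smallskip

(B) If $ja=a$, then $sj$ is an involution, and $\sigma_j(\iota_a(g))=\iota_a(\sigma g)$ by (M1). So the map $y\mapsto\iota_a(y)m_j$, from $\cX_1=\{y\in\SL_2(\ofr)\ ;\ y\sigma(y)=1\}$ to $\cX$, is $\SL_2(\ofr)$-equivariant. It sends $1$ to $m_j$ and $m=\mat0\delta{-\delta^{-1}}0$ to $m_{sj}$.

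\begin{lemma}\label{Orbits}
The $m_j$ represent the $\hI$-orbits on $\cX$, and $\hG$ is transitive on $\cX$. A character $\lambda\in\Lambda$ is trivial on the stabilizer of $m_j$ in $\hI$ if and only if $j\lambda=\lambda$.
\end{lemma}

\pf If $x\in\cX\cap\hI m_w\hI$, then $j=w*$ is an involution. Acting by $\hI$ we may assume that $x=gm_j$ with $g\in\hI$. Then $g\sigma_j(g)=1$, so $g$ is a cocycle with values in $\hI_j=\hI\cap\sigma_j(\hI)$. If $g$ is a coboundary, then $x\in\hI\cdot m_j$.

Use the Moy-Prasad filtration at the midpoint of the barycentres of $C$ and $jC$. It gives a $\sigma_j$-stable filtration of $\hI_j$. The first quotient is $\hT$, the group of $k$-points of a torus over $k_o$ with Galois action $\sigma_j$. The others are $k$-vector spaces with a semilinear action. By Lang's theorem all of them have trivial Tate cohomology. Hence $g$ is a coboundary. Moreover the stabilizer $\hI_j^{\sigma_j}$ of $m_j$ has image $\{t\sigma_j(t)\ ;\ t\in\hT\}$ in $\hT$. Since $\lambda\circ\sigma_j=(j\lambda)^{q_o}=(j\lambda)^{-1}$, the last assertion follows.

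Transitivity follows from (A) and (B), because $m\in\SL_2(\ofr)\cdot1$ by Lang's theorem.\eop

Let $\hG$ act on $C_c^\infty(\cX)$ by $(gf)(x)=f(g^{-1}\cdot x)$. If $j\lambda=\lambda$, let $f_{j,\lambda}\in C_c^\infty(\cX)_\lambda$ be the function supported on $\hI\cdot m_j$ with value $1$ at $m_j$. By the lemma these functions form a basis of $C_c^\infty(\cX)_\lambda$. Put
$$
\Inv(j)=\{b>0\ ;\ jb<0\},\qquad\nu(j,\lambda)=|\{b\in\Inv(j)\ ;\ \lambda(h_b(\delta))=-1\}|,
$$
$$
e_{j,\lambda}=(\sqrt{-1})^{\,\nu(j,\lambda)}\,q_o^{(l_\lambda(j)-l(j))/2}\,f_{j,\lambda}.
$$
Here $l(j)$ and $l_\lambda(j)$ are the cardinalities of $\Inv(j)$ and $\Inv(j)\cap\Phi_\lambda$.

We shall compare these functions with the formulas of Lusztig and Vogan. For a simple root $a$ with reflection $s$ and Hecke operator $T$, they read
\begin{equation}\label{LV}
Te_j=\begin{cases}
e_{sjs}&\text{if }ja>0,\ ja\neq a,\\
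u^2e_{sjs}+(u^2-1)e_j&\text{if }ja<0,\ ja\neq-a,\\
u\,e_j+(u+1)e_{sj}&\text{if }ja=a,\\
(u^2-u-1)e_j+(u^2-u)e_{sj}&\text{if }ja=-a.
\end{cases}
\end{equation}

\begin{proposition}\label{RankOne}
Let $a=a_s$ be simple and $\lambda\in\Lambda$.

(a) If $a\notin\Phi_\lambda$, then $U_se_{j,\lambda}=e_{sjs,s\lambda}$ for every involution $j$ fixing $\lambda$.

(b) If $a\in\Phi_\lambda$, then $s\lambda=\lambda$ and $U_s$ acts on the $e_{j,\lambda}$ by (\ref{LV}) with $u=q_o$.
\end{proposition}

\pf Put $\mu=\lambda\circ h_a$. We have $(\bT_sf)(x)=\sum_cf(n_s^{-1}x_a(-c)\cdot x)$.
\smallskip

{\it Case (A).} The function $\bT_sf_{j,\lambda}$ is supported on the orbit of $m_{sjs}=m_s\cdot m_j$. If $c$ is a unit, then $n_s^{-1}x_a(-c)m_s\in\hI n_s\hI$, and this element moves $m_j$ into the orbit of $m_{sjs}$. So only $c=0$ contributes to the value at $m_{sjs}$. As $n_s^{-1}m_s=h_a(\delta)^{-1}$, we get
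$$
\bT_sf_{j,\lambda}=\mu(\delta)f_{sjs,s\lambda}.
$$
Now $\Inv(sjs)=s\,\Inv(j)\sqcup\{a,sja\}$. For the two new roots $b$, the characters $s\lambda\circ h_b$ are $\mu^{-1}$ and $\lambda\circ h_{ja}=\mu$. Therefore $\nu$ increases by $2$ if $\mu(\delta)=-1$, and is unchanged otherwise. Likewise $l-l_\lambda$ increases by $2$ if $\mu\neq1$, and is unchanged otherwise. In all cases $U_se_{j,\lambda}=e_{sjs,s\lambda}$. The case $ja<0$, $ja\neq-a$ follows from this and (\ref{Quad}).
\smallskip

{\it Case (B).} Let $ja=a$. The operator $\bT_s$ preserves the functions supported on the orbits of $m_j$ and $m_{sj}$, so we may pull back to $\cX_1$. Let $f_0$ and $f_1$ be the pull-backs of $f_{j,\lambda}$ and $f_{sj,\lambda}$, when these exist. They depend only on the reduction $y=(y_{il})$ modulo $\varpi$.

The function $f_0$ is supported on $y_{21}=0$, where it equals $\mu(z)^{-1}$ if $y_{11}=z/\sigma(z)$. If $f_1$ exists, then $sj$ fixes $\lambda$ and sends $a$ to $-a$, so $\mu^2=1$. Thus $\mu=\eta\circ\mathrm N$, where $\eta$ is the trivial or the quadratic character of $k_o^\times$. Setting $\eta(0)=0$, we have $f_1(y)=\eta(-\delta y_{21})$.

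The element $\mat01{-1}0^{-1}\mat1{-c}01$ sends $1$ and $m$ respectively to
$$
\begin{pmatrix}1&0\\c-\sigma c&1\end{pmatrix}\quad\text{and}\quad\delta^{-1}\begin{pmatrix}-\sigma c&1\\-\delta^2-\mathrm Nc&c\end{pmatrix}.
$$
Summing over $c\in k$ gives
\begin{align*}
\bT_sf_0(1)&=q_o,&\bT_sf_0(m)&=\sum_{z\in k^\times/k_o^\times}\mu(z)^{-1},\\
\bT_sf_1(1)&=q_o\sum_{z\in k_o^\times}\eta(z),&\bT_sf_1(m)&=\sum_{c\in k}\eta(\delta^2+\mathrm Nc).
\end{align*}
If $\mu=1$, the four values are $q_o$, $q_o+1$, $q_o^2-q_o$ and $q_o^2-q_o-1$, as in (\ref{LV}). If $\mu\neq1$, the second and the third vanish. The fourth is then
$$
\eta(\delta^2)+(q_o+1)\sum_{z\in k_o^\times}\eta(\delta^2+z)=-q_o\,\eta(\delta^2)=q_o,
$$
because $\delta^2$ is not a square in $k_o$. So for $\mu\neq1$ we have $U_sf_{j',\lambda}=f_{j',s\lambda}$ for each $j'\in\{j,sj\}$ that fixes $\lambda$.

Finally $\Inv(j)$ is $s$-stable and $\Inv(sj)=\Inv(j)\sqcup\{a\}$. Hence the normalizing factors of $(j',\lambda)$ and $(j',s\lambda)$ agree. If $\mu=1$, so do those of $(j,\lambda)$ and $(sj,\lambda)$.\eop

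\section{Multiplicities}

Let $M_u$ be the $\cH'_u$-module with a basis $(e_j)$ indexed by the involutions of $W'*$, on which $T_r$ acts by (\ref{LV}) and $T_\omega e_j=e_{\omega j\omega^{-1}}$ for $\omega\in\Omega$. These formulas define a module by \cite{LV}, \cite{L4}. If $u\neq-1$, it is generated by the $e_j$ with $j\in\Omega*$. We put $M=M_{q_o}$. We also put
$$
\cX'=\{x\in G'\ ;\ x\sigma(x)=1\}=\bigsqcup_\beta G'/H'_\beta .
$$

\begin{proposition}\label{Module}
The $\cH'$-modules $C_c^\infty(\cX)_{\lambda_o}$ and $C_c^\infty(\cX')^{I'}$ are both isomorphic to $M$.
\end{proposition}

\pf The first has the basis $(e_{j,\lambda_o})$, with $j\in W'*$. By Proposition \ref{RankOne}(a),
$$
U_xe_{j,\lambda}=e_{xjx^{-1},x\lambda}\quad\text{if $x$ is $\lambda$-minimal}.
$$
This gives the action of $\Omega$. For $r\in S'$ use (\ref{Conj}) and Proposition \ref{RankOne}(b). The root $ja_r$ lies in $\Phi_{\lambda_o}$, on which $x$ preserves positivity. So $(xjx^{-1},a_s)$ and $(j,a_r)$ fall under the same case of (\ref{LV}). Hence $U_r$ acts by (\ref{LV}).

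For the second module we repeat \S4 with the trivial character. Each involution $j$ of $W'*$ has a representative $m_j\in\cX'$ normalizing the torus, because the maximal compact subgroup of the torus has trivial Tate cohomology. The proof of Lemma \ref{Orbits} shows that the $m_j$ represent the $I'$-orbits. The action of $\Omega$ and case (A) are clear on characteristic functions. In case (B) we rescale $\iota_a$, by Hilbert 90, so that $\sigma_j(\iota_a(g))=\iota_a(\sigma g)$. The computation for $\mu=1$ then applies.\eop

\begin{theorem}\label{Transfer}
Let $\pi$ be an irreducible genuine Iwahori-spherical representation. For all $i\geqslant0$,
$$
\Ext^i_H(\pi,\CC)\simeq\Ext^i_{\cH'}\big(M,\Sh(\tilde\pi)^{I'}\big)\simeq\bigoplus_\beta\Ext^i_{H'_\beta}(\Sh(\pi),\CC).
$$
\end{theorem}

\pf We have $\cX=\hG/\hG^\sigma$ by Lemma \ref{Orbits}. So Frobenius reciprocity and smooth duality give $\Ext^i_H(\pi,\CC)\simeq\Ext^i_{\hG}(C_c^\infty(\cX),\tilde\pi)$. Apply the equivalence of \S3 and Proposition \ref{Module}, with $\epsilon^{-1}$ in place of $\epsilon$. This gives the first isomorphism. The second is obtained in the same way from $\cX'$, since $\Sh(\tilde\pi)$ is the contragredient of $\Sh(\pi)$.\eop

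\begin{corollary}\label{Bound}
If $\Omega*$ contains $e$ involutions, then $\dim\Hom_H(\pi,\CC)\leqslant e\dim\pi_{\lambda_o}$.
\end{corollary}

Indeed $M$ is generated by $e$ elements. For $n=1$ we have $e=1$, and this is the bound of \cite{Br}.

\section{Vanishing of higher Ext groups}

\begin{proposition}\label{Vanishing}
If $V$ is a discrete series module of $\cH'$, then $\Ext^i_{\cH'}(M,V)=0$ for $i>0$.
\end{proposition}

Let $\cH^\circ\subset\cH'$ be the Hecke algebra of $W^\circ$. As an $\cH^\circ$-module, $M$ is a direct sum indexed by the involutions of $\Omega*$. Each summand is the Lusztig-Vogan module of $W^\circ$ for the corresponding diagram automorphism, which we denote by $\diamond$.

Let $(c_x)$ be the Kazhdan-Lusztig basis, with $c_r=u^{-1}(T_r+1)$ and $c_xc_y=\sum_zh_{x,y,z}c_z$. Let $\ba$ be Lusztig's function and $\mathcal D$ the set of distinguished involutions. Let $J$ be the asymptotic algebra, with basis $(t_x)$ and unit $\sum_{d\in\mathcal D}t_d$. Lusztig's homomorphism $\Psi:\cH^\circ\to J$ is given by
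$$
\Psi(c_x)=\sum_{d\in\mathcal D,\ \ba(z)=\ba(d)}h_{x,d,z}\,t_z .
$$

\begin{lemma}\label{Cells}
The $\cH^\circ$-module $M$ has a finite filtration whose graded module is the pull-back by $\Psi$ of a $J$-module.
\end{lemma}

\pf We work in one summand, with $u$ an indeterminate. It has a canonical basis $(A_w)$, indexed by the $w\in W^\circ$ with $w^\diamond=w^{-1}$. Write $c_xA_w=\sum f_{x,w,w'}A_{w'}$. Let $K_{x,w,w'}$ be the coefficient of $c_{w'}$ in $c_xc_wc_{(x^\diamond)^{-1}}$, with $u$ replaced by $u^{1/2}$. We use three results of Lusztig (\cite{L5}, 0.5, 0.6, 1.1, and \cite{L4}, \S6).
\smallskip

(i) A power of $u^{1/2}$ occurs in $f_{x,w,w'}$ only if it occurs in $K_{x,w,w'}$.

(ii) We have $f_{x,w,w'}=\beta_{x,w,w'}u^{\ba(w')}+{}$lower terms. The integer $\beta_{x,w,w'}$ is zero unless $x,w,w'$ lie in one two-sided cell. The rule $t_x\xi_w=\sum\beta_{x,w,w'}\xi_{w'}$ defines a unital $J$-module with basis $(\xi_w)$.

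(iii) If $rw<w$, then $c_rA_w=(u+u^{-1})A_w$.
\smallskip

By (i), the $A_w$ with $\ba(w)\geqslant i$ span a submodule. Identify $\xi_w$ with the class of $A_w$ in the graded module. Let $y,w,w'$ have $\ba$-value $i$, and let $r\in S'$. By associativity,
\begin{equation}\label{Assoc}
\sum_zf_{y,w,z}\,f_{r,z,w'}=\sum_{y'}h_{r,y,y'}\,f_{y',w,w'},
\end{equation}
and only terms with $\ba(z)=\ba(y')=i$ occur. By (i), the $z$ that occur lie in the right cell of $y$. So they have the same left descents as $y$. We claim that
\begin{equation}\label{Assoc2}
\sum_z\beta_{y,w,z}\,f_{r,z,w'}=\sum_{\ba(y')=i}h_{r,y,y'}\,\beta_{y',w,w'}.
\end{equation}
If $ry<y$, both sides equal $(u+u^{-1})\beta_{y,w,w'}$ by (iii). Suppose $ry>y$. Then the $h_{r,y,y'}$ are constants. Also $rz>z$ and $zr^\diamond>z$. So $c_rc_z$ has constant coefficients, and its terms $c_{z'}$ with $\ba(z')=i$ lie in the left cell of $z$ and satisfy $z'r^\diamond>z'$. Hence $K_{r,z,w'}$ is constant, and by (i) so is $f_{r,z,w'}$. Taking the coefficient of $u^i$ in (\ref{Assoc}) gives (\ref{Assoc2}).

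Summing (\ref{Assoc2}) over the $y\in\mathcal D$ with $\ba(y)=i$, we get $c_r\xi_w=\Psi(c_r)\xi_w$.\eop

\noi{\it Proof of Proposition \ref{Vanishing}}. Let $\cH_{\rm ad}\supset\cH^\circ$ be the Iwahori-Hecke algebra of the adjoint group of $G'$, and $J_{\rm ad}$ its asymptotic algebra. Both $\cH'$ and $\cH_{\rm ad}$ are crossed products of $\cH^\circ$ by finite groups. So $\Ext^i_{\cH'}(M,V)$ is a direct summand of $\Ext^i_{\cH_{\rm ad}}(\Ind M,\Ind V)$, where we induce from $\cH^\circ$. The module $\Ind V$ is a sum of discrete series. By the lemma it suffices to prove
\begin{equation}\label{Acyclic}
\Ext^i_{\cH_{\rm ad}}(N,V')=0\qquad(i>0)
\end{equation}
for $V'$ a discrete series and $N$ a $J_{\rm ad}$-module, finitely generated over $\cH_{\rm ad}$.

Suppose first that $N$ is a simple $J_{\rm ad}$-module. In our normalization the cell $\{1\}$ gives the Steinberg module, and $N$ is a Kazhdan-Lusztig standard module (\cite{L2}, IV, Theorem 4.2, and \cite{BK}, \S2). So it is a standard module of the Langlands classification (see \cite{So}, \S5). That is, it is induced from $\kappa\otimes\nu$ on a parabolic subgroup $P$, with $\kappa$ tempered and $\nu$ strictly positive. If $P$ is the whole group, (\ref{Acyclic}) is a theorem of Meyer \cite{Me} and Opdam and Solleveld \cite{OS}. Otherwise second adjointness reduces us to the Ext groups from $\kappa\otimes\nu$ to the Jacquet module of $V'$ along the opposite parabolic. They vanish, since by Casselman's criterion no central exponent of that Jacquet module is positive for $P$.

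Hence (\ref{Acyclic}) holds when $N$ has finite dimension. In general, let $\mathfrak m$ be the annihilator of $V'$ in the centre of $\cH_{\rm ad}$. This centre maps into the centre of $J_{\rm ad}$ (\cite{L2}, III, \S1), so each $N/\mathfrak m^lN$ is a finite dimensional $J_{\rm ad}$-module. Since $\cH_{\rm ad}$ is finite over its noetherian centre, the Artin-Rees lemma gives $\Ext^i(N,V')=\varinjlim_l\Ext^i(N/\mathfrak m^lN,V')$. This proves (\ref{Acyclic}).\eop

\section{Specialization at $u=1$}

From now on $\alpha$ denotes a root of $\HH'$, that is, a coroot of $G^\vee$. The maximal torus $T^\vee$ of $G^\vee$ has character group $Y'$ and Lie algebra $\tfr$. We fix a pinning of $G^\vee$, with Tits representatives $\dot w$ for $w\in W_o$. Let $\theta$ be the involution that acts on $T^\vee$ by $z\mapsto(z^*)^{-1}$ and sends $x_\beta(c)$ to $x_{-\beta^*}(c)$ for every simple root $\beta$ of $G^\vee$. Thus $\theta(\dot r)=(\dot r^*)^{-1}$ for a simple reflection $r$.

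We recall the classification of the discrete series. Let $\phi=(\tau,\gamma)$ have finite centralizer $A$, with $\tau\in T^\vee$. Put $v=\gamma\mat1101$. Let $L$ be the centralizer of $\tau$ in $G^\vee$, and $\Phi_L$ its root system. Let $W_\tau$ be the stabilizer of $\tau$ in $W_o$, and $W_\tau^\circ$ the Weyl group of $L^\circ$. Choose a Borel subgroup $B_L\supset T^\vee$ of $L^\circ$. Let $\cB\subset L/B_L$ and $\cB^\circ\subset L^\circ/B_L$ be the fixed point sets of $v$.

The groups $A$ and $W_\tau$ act on $H^*(\cB)$. The subgroup $W^\circ_\tau$ acts by Springer's action, trivially in degree $0$, and the stabilizer of $B_L$ acts by right translations. Let $\sgn(x)=\pm1$ be the parity of the number of positive roots of $\Phi_L$ that $x\in W_\tau$ makes negative.
\smallskip

(KL1) The discrete series modules of $\cH'$ are the $V(\phi,\rho)$, where $(\phi,\rho)$ is taken up to conjugacy and $\rho$ is an irreducible representation of $A$ occurring in $H^*(\cB)$ (\cite{KL}, \cite{Re2}).
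\smallskip

(KL2) The equivariant $K$-homology of the Springer fibre gives an $\cH'_u$-module $V_u$, free of finite rank over $\CC[u^{\pm1}]$, with $V_{q_o}=V(\phi,\rho)$. The $W'$-module $V_1$ has the same composition factors as
$$
\Ind_{Y'\rtimes W_\tau}^{W'}\big(\tau\otimes\sgn\otimes\Hom_A(\rho,H^*(\cB))\big)
$$
(\cite{Ka}, \cite{Re1} \S5, \cite{ABPS}).
\smallskip

We write $\mathrm{EP}=\sum_i(-1)^i\dim\Ext^i$.

\begin{lemma}\label{Deform}
We have $\dim\Hom_{\cH'}(M,V(\phi,\rho))=\mathrm{EP}_{W'}(M_1,V_1)$.
\end{lemma}

\pf Over the principal ring $\CC[u^{\pm1},(u+1)^{-1}]$, the algebra $\cH'_u$ is noetherian and $M_u$ is finitely generated. Take a resolution $P_\bullet$ of $M_u$ by finitely generated free modules. It stays exact under specialization, because $M_u$ is free over the base ring. So $\Hom(P_\bullet,V_u)$ is a complex of finitely generated free modules whose fibres compute the Ext groups.

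These groups vanish in large degrees at $u=q_o$, by Proposition \ref{Vanishing}. They also do at $u=1$, because $W'$ is virtually free abelian. By universal coefficients both Euler characteristics equal the generic one. Now apply Proposition \ref{Vanishing} again.\eop

We next describe $M_1$ on the dual side. Let $\Sigma=-\Sigma$ be a finite set of roots. A {\it half} of $\Sigma$ is a subset $P$ with $\Sigma=P\sqcup-P$. Let $\ori(\Sigma)$ be the line spanned by symbols $[P]$, one for each half, with $[P']=(-1)^{|P'\setminus P|}[P]$.

Let $R$ be the set of $T^\vee$-conjugacy classes of elements $t\in G^\vee\theta$ that normalize $T^\vee$ and satisfy $t^2\in T^\vee$. For an involution $i=w*$ of $W_o*$, put $t_i=\dot w\theta$. Then $t_i^2=1$, and $t_i$ acts on $T^\vee$ by $-i$. The set $R$ is the disjoint union of the varieties $R_i=(T^\vee/(1+i)T^\vee)\,t_i$. The ring $\mathcal O(R_i)$ has the basis
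$$
\psi_{y,i}(zt_i)=y(z),\qquad y\in Y',\ iy=-y .
$$
Let $\Sigma_i=\{\alpha\ ;\ i\alpha=-\alpha\}$, and put
$$
\mathcal N=\bigoplus_i\mathcal O(R_i)\otimes\ori(\Sigma_i).
$$
This is a $W'$-module: $W_o$ acts by conjugation, and $y\in Y'$ acts as multiplication by the function $t\mapsto y(t^2)$.

\begin{lemma}\label{Graded}
The module $M_1$ has a finite filtration with graded module $\mathcal N$.
\end{lemma}

\pf Write an involution of $W'*$ as $j=yi$, with $i\in W_o*$ and $iy=-y$. Filter $M_1$ by the dimension of the $(-1)$-eigenspace of $i$. By (\ref{LV}), in the graded module $T_re_j=-e_j$ if $ja_r=-a_r$, and $T_re_j=e_{rjr}$ otherwise. Let $\Sigma_j$ be the set of affine roots $b$ of $G'$ with $jb=-b$. Sending $e_j$ to the positive half of $\Sigma_j$ identifies the graded module with $\bigoplus_j\ori(\Sigma_j)$, with its natural action.

Taking linear parts maps $\Sigma_j$ bijectively onto $\{\alpha\in\Sigma_i\ ;\ \langle\alpha,y\rangle\text{ is even}\}$. Let $o_j$ be the half consisting of the roots with positive linear part, and $o_i$ the positive half of $\Sigma_i$. We claim that $o_j\mapsto\psi_{y,i}\otimes o_i$ is equivariant.

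A translation $y'$ sends $o_{yi}$ to $o_{(y+y'-iy')i}$. It also sends $\psi_{y,i}$ to $\psi_{y+y'-iy',i}$, since $(zt_i)^2=z\,i(z)^{-1}$.

Let $r$ be the reflection of a simple root $\alpha$. We have $\dot rt_i\dot r^{-1}=\dot r\dot w\dot r^*\theta$. If $i\alpha\neq\pm\alpha$, this has the class of $t_{rir}$. If $i\alpha=\pm\alpha$, it equals $\alpha(-1)t_i$, and in the case $i\alpha=\alpha$ we have $\alpha(-1)\in(1+i)T^\vee$. Therefore $r$ sends $\psi_{y,i}\otimes o_i$ to $\psi_{ry,rir}\otimes o_{rir}$, multiplied by $-(-1)^{\langle\alpha,y\rangle}$ if $i\alpha=-\alpha$. On the other hand $ro_j=-o_{rjr}$ if $i\alpha=-\alpha$ and $\langle\alpha,y\rangle$ is even, and $ro_j=o_{rjr}$ otherwise. The signs agree.\eop

Let $R_\tau$ be the finite set of $t\in R$ with $t^2=\tau$. For $t\in R_\tau$, call a root $\beta$ of $G^\vee$ {\it real} if $t\beta=-\beta$, and {\it imaginary} if $t\beta=\beta$. Let $\tfr^{\pm t}$ be the eigenspaces of $t$ in $\tfr$. If $x\in W_\tau$ fixes $t$, let $\varepsilon_t(x)$ be the sign by which it acts on the line $\ori$ of the real roots. Define a class function on $W_\tau$ by
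$$
\Delta(x)=\sum_{t\in R_\tau^x}\varepsilon_t(x)\det(1-x\,|\,\tfr^{-t}).
$$

\begin{proposition}\label{Euler}
Let $\chi$ be the character of $W_\tau$ on $\Hom_A(\rho,H^*(\cB))$. Then
$$
\mathrm{EP}_{W'}(M_1,V_1)=\frac1{|W_\tau|}\sum_{x\in W_\tau}\chi(x)\Delta(x).
$$
\end{proposition}

\pf By Lemma \ref{Graded}, (KL2) and Frobenius reciprocity, the left side is the average over $W_\tau$ of $\chi\cdot\sgn$ times the character of $\sum_l(-1)^l\Ext^l_{Y'}(\mathcal N,\tau)$. The squaring map from $R_i$ to $T^\vee$ is an \'etale covering of the subtorus $(1-i)T^\vee$. Its normal space at $t$ is $\tfr^{-t}$. So a point $t\in R_\tau\cap R_i$ contributes $\ori(\Sigma_i)\otimes\bigwedge^l\tfr^{-t}$ to $\Ext^l$, and $\Sigma_i$ corresponds to the imaginary roots. It remains to show that an element $x$ fixing $t$ acts on $\ori(\Phi_L)\otimes\ori(\Sigma_i)$ by $\varepsilon_t(x)$.

The real roots lie in $\Phi_L$, because $\tau\in(1-i)T^\vee$. The roots of $\Phi_L$ that are neither real nor imaginary fall into sets $\{\pm\beta,\pm t\beta\}$. Each such set has the canonical generator $[\{\beta,t\beta\}]=[\{-\beta,-t\beta\}]$, so these roots contribute no sign. The imaginary roots of $\Phi_L$ occur in both factors. Finally let $\beta\notin\Phi_L$ be imaginary. Then $t$ acts on its root space by a root of unity $t_\beta$ with $t_\beta^2=\beta(\tau)\neq1$. We have $t_{-\beta}=t_\beta^{-1}$ and $t_{x\beta}=t_\beta$. So the condition $\mathrm{Im}\,t_\beta>0$ defines an $x$-stable half of these roots.\eop

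The same argument, applied to all the roots of $G^\vee$, shows that $\sgn(x)=\det(x|\tfr)$ whenever $R_\tau^x$ is not empty. So nothing changes if (KL2) is normalized with $\det$ instead of $\sgn$.

\section{Green functions}

\begin{proposition}\label{Green}
With the notation of \S7,
$$
\frac1{|W_\tau|}\sum_{x\in W_\tau}\chi(x)\Delta(x)=\dim\Hom_A(\rho,\CC[R(\phi)]).
$$
\end{proposition}

\pf The statement involves finitely many finite sets and representations, and these do not change under reduction modulo a large prime. So we work over the algebraic closure of a finite field with $z$ elements, of large characteristic. Let $\Fr$ be the split Frobenius. We take $z$ so that $\Fr$ fixes $\phi$, acts trivially on $A$, $R(\phi)$ and $R_\tau$, and acts on $H^{2l}(\cB^\circ)$ by $z^l$. The odd cohomology is zero. Every power of $z$ has the same properties.

Put $A^\circ=A\cap L^\circ$. Fix $g_o\in A$, and give $L^\circ$ the Frobenius $\mathsf F=\mathrm{Ad}(g_o)\circ\Fr$. Let $\mathcal W$ be the coset of $W_\tau^\circ$ in $W_\tau$ that has the same image as $g_o$ in $L/L^\circ$. Each $x\in\mathcal W$ defines an $\mathsf F$-stable maximal torus $T_x$, with $|T_x^{\mathsf F}|=\det(z-x\,|\,\tfr)$, and a Green function $Q_x$ on the unipotent elements of $L^{\circ\mathsf F}$.

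The centralizer of $v$ in $L^\circ$ is $A^\circ\ltimes U$, with $U$ connected unipotent, say of dimension $d$. So the rational classes in the class of $v$ are represented by elements $v_g$, where $g$ runs over $A^\circ g_o$ modulo $A^\circ$-conjugacy. The centralizer of $v_g$ has $z^d|Z_{A^\circ}(g)|$ rational points. We use three known facts.
\smallskip

(G1) For the usual inner product on $L^{\circ\mathsf F}$, Green functions of non-conjugate tori are orthogonal, and $\langle Q_x,Q_x\rangle=|Z_{W_\tau^\circ}(x)|/|T_x^{\mathsf F}|$ (\cite{DL}, Theorem 6.9).
\smallskip

(G2) We have $Q_x(v_g)=\sum_lz^l\,\tr((x,g),H^{2l}(\cB^\circ))$ \cite{Kz}. The Green functions span the characteristic functions of the $\mathsf F$-stable local systems that occur in the Springer correspondence. These include the ones given by $\mathsf F$-stable irreducible representations of $A^\circ$ occurring in $H^*(\cB^\circ)$ (\cite{L1}, \S24, and \cite{Sj}).
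\smallskip

(G3) Let $t$ be a rational automorphism of $L^\circ$ with $t^2=1$. Then by \cite{L3}, Theorem 3.4,
$$
\sum_{v'}Q_x(v')=\frac1{|T_x^{\mathsf F}|}\sum_h(-1)^{\mathrm{rk}\,T_h+\mathrm{rk}\,Z_h}.
$$
Here $v'$ runs over the rational unipotent elements fixed by $t$, and $h$ runs over the elements of $L^{\circ\mathsf F}$ such that $T_h=h^{-1}T_xh$ is $t$-stable. The group $Z_h$ is the centralizer of $(T_h^t)^\circ$, and rk is the rank over the finite field. For $t=1$ this is the identity $\sum_{v'}Q_x(v')=|L^{\circ\mathsf F}|/|T_x^{\mathsf F}|$ of \cite{DL}.
\smallskip

Let $\cR=\{t\in G^\vee\theta\ ;\ t^2=\tau\}$. Every $t\in\cR$ acts on $L^\circ$ with square $1$. For a class function $f$ on the unipotent elements, put
$$
\mathcal P(f)=\frac1{|L^{\circ\mathsf F}|}\sum_{t\in\cR^{\mathsf F}}\ \sum_{v',\ tv'=v't}f(v').
$$
Apply (G3) to each $t$, and conjugate by $h$. We find that $|T_x^{\mathsf F}|\,\mathcal P(Q_x)$ is the sum of the signs over the $t\in\cR^{\mathsf F}$ that normalize $T_x$. The $T_x$-classes of such elements correspond to the points of $R_\tau^x$. The class of $t$ has $|T_x^{\mathsf F}|/\det(z-x\,|\,\tfr^t)$ rational points. The roots of the centralizer of $(T_x^t)^\circ$ are the real roots, so the sign is $\varepsilon_t(x)$. Hence
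\begin{equation}\label{PQ}
|T_x^{\mathsf F}|\,\mathcal P(Q_x)=\Delta_z(x):=\sum_{t\in R_\tau^x}\varepsilon_t(x)\det(z-x\,|\,\tfr^{-t}).
\end{equation}

Define $f$ by $f(v_g)=\overline{\tr\rho(g)}$, and $f=0$ outside the class of $v$. The constituents of $\rho|_{A^\circ}$ and their duals occur in $H^*(\cB^\circ)$. So by (G2), $f$ is a combination of Green functions. By (G1),
$$
f=\frac1{|W_\tau^\circ|}\sum_{x\in\mathcal W}|T_x^{\mathsf F}|\,\langle f,Q_x\rangle\,Q_x,\qquad\langle f,Q_x\rangle=\frac{z^{-d}}{|A^\circ|}\sum_{g\in A^\circ g_o}\overline{\tr\rho(g)}\,Q_x(v_g).
$$

We can also compute $\mathcal P(f)$ directly. An element of $\cR$ commuting with $v$ has finite order. By the Levi decomposition of the centralizer of $(\tau,v)$ in $G^\vee\rtimes\langle\theta\rangle$, it is $U$-conjugate to a unique element of $R(\phi)$. So these elements form a disjoint union of affine spaces $U/U^t$, $t\in R(\phi)$, of dimensions $d_t$. Therefore
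$$
\mathcal P(f)=\frac{z^{-d}}{|A^\circ|}\sum_{g\in A^\circ g_o}\overline{\tr\rho(g)}\sum_{t\in R(\phi)^g}z^{d_t}.
$$
Comparing the two expressions by means of (\ref{PQ}), we obtain
$$
\sum_{g\in A^\circ g_o}\overline{\tr\rho(g)}\sum_{t\in R(\phi)^g}z^{d_t}=\frac1{|W_\tau^\circ|}\sum_{x\in\mathcal W}\ \sum_{g\in A^\circ g_o}\overline{\tr\rho(g)}\,Q_x(v_g)\,\Delta_z(x).
$$
Both sides are polynomials in $z$, and they agree for infinitely many values. We may thus put $z=1$.

Let $D\subset W_\tau\times A$ be the group of pairs $(x,g)$ with equal images in $L/L^\circ$. It has order $|W_\tau^\circ|\,|A|$. Summing over the cosets of $A^\circ$ gives
$$
\frac1{|A|}\sum_{g\in A}\overline{\tr\rho(g)}\,|R(\phi)^g|=\frac1{|D|}\sum_{(x,g)\in D}\overline{\tr\rho(g)}\,\Delta(x)\,\tr((x,g),H^*(\cB^\circ)).
$$
The left side is $\dim\Hom_A(\rho,\CC[R(\phi)])$. Since $H^*(\cB)=\Ind_D^{W_\tau\times A}H^*(\cB^\circ)$, the right side is the average of $\chi\Delta$ over $W_\tau$.\eop

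\section{The multiplicity formula, with application to degree $1$ characters}

\begin{theorem}\label{Main}
Let $\pi$ be the genuine discrete series representation with $\Sh(\pi)^{I'}=V(\phi,\rho)$. Then $\Ext^i_H(\pi,\CC)=0$ for $i>0$, and
$$
\dim\Hom_H(\pi,\CC)=\dim\Hom_A(\rho,\CC[R(\phi)])=\sum_{t\in R(\phi)/A}\dim\rho^{A_t}.
$$
\end{theorem}

\pf The vanishing follows from Theorem \ref{Transfer} and Proposition \ref{Vanishing}. As $\pi$ is unitary, $\tilde\pi$ is its complex conjugate, so $\pi$ and $\tilde\pi$ have the same multiplicity. By Theorem \ref{Transfer} applied to $\tilde\pi$, this is $\dim\Hom_{\cH'}(M,V(\phi,\rho))$. We conclude by Lemma \ref{Deform} and Propositions \ref{Euler} and \ref{Green}.\eop

The formula is unchanged if $\tau$ is replaced by $\tau^{-1}$ or $\rho$ by its dual. So it does not depend on these conventions in (KL1).

To make it explicit, choose a principal $\gamma_o:\SL_2(\CC)\to G^\vee$ on which $\theta$ acts as conjugation by $w=\sqrt{-1}\mat0110$. The element $c=\gamma_o(w)^{-1}\theta$ commutes with $\gamma_o$. It therefore acts on $G^\vee$ by the pinned automorphism that defines the $L$-group of the opposition group. Its square is the central element $\zeta=\gamma_o(-1)$. This is the twist mentioned in the introduction.

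Assume now that $\HH$ is split. If $-1\in W_o$, then $c$ acts trivially, and
$$
R(\phi)\simeq\{g\in A\ ;\ g^2=\tau\zeta\}.
$$
For example, take $\HH$ of type $G_2$, any $n$, $\tau=1$ and $\gamma$ subregular. Then $A=S_3$ and $\zeta=1$. The multiplicity is $2$ for trivial $\rho$, and $1$ for the two-dimensional $\rho$. When $n=1$, the latter is the exceptional distinguished representation found in \cite{Br}. In type $E_8$, with $\tau=1$ and $A=S_5$, the multiplicities are $3,2,2,1$ for $\rho=[5],[4,1],[3,2],[2,2,1]$, and $0$ for the other $\rho$.
\medskip

The centre $Z$ of $G^\vee$ is the character group of $\Omega$. For $\chi\in Z$, let $\Theta_\chi$ be the genuine representation given by the character $T_r\mapsto q$, $T_\omega\mapsto\chi(\omega)$ of $\cH'$. Let $\mathrm{St}_\chi$ be the one given by $T_r\mapsto-1$, $T_\omega\mapsto\chi(\omega)$.

\begin{theorem}\label{Theta}
Let $\HH$ be split, and let $\pi$ be $\Theta_\chi$ or $\mathrm{St}_\chi$. The dimension of $\Hom_H(\pi,\CC)$ is $|Z/Z^2|$ if $\chi=1$, and $0$ otherwise.
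\end{theorem}

\pf The parameter of $\mathrm{St}_\chi$ is $(\chi\zeta,\gamma_o)$, with $A=Z$ and $\rho=1$. The elements of $G^\vee\theta$ commuting with $\gamma_o$ form the coset $Zc$. Since $c$ inverts $Z$, they all have square $\zeta$, and $g\in Z$ acts on $Zc$ as multiplication by $g^2$. So Theorem \ref{Main} gives the result.

For $\Theta_\chi$ we use Theorem \ref{Transfer}. As $\Omega$ is abelian, $M$ is a direct sum of $\cH'$-modules indexed by the $\omega\in\Omega$ with $\omega^2=1$. There are $|Z/Z^2|$ of them. The summand of $\omega$ is generated by $e_\omega$, which is fixed by $\Omega$. So it has no non-zero map to a character on which $\Omega$ acts non-trivially, and at most one, up to a scalar, to any other character. For the character $T_r\mapsto q$, $T_\omega\mapsto1$, such a map is given by integration over the corresponding $G'$-orbit in $\cX'$.\eop

When $\HH$ is simply laced, $\Omega$ is the $n$-torsion of the quotient of the coweight lattice by the coroot lattice. For the double cover of $\mathrm{Spin}_{4r}(E)$ it is $(\ZZ/2\ZZ)^2$, which gives the multiplicity $4$ announced in the introduction.

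\end{document}
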